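\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\space}{\par}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand{\decisionpb}[3]{\par\medskip\noindent
\begin{minipage}{\textwidth}#1\\ \emph{Instance:} #2\\ \emph{Output:} #3\end{minipage}\par\medskip}
\newcommand{\col}{\mathrm{col}_g}
\newcommand{\load}{\mathrm{load}}
\newcommand{\PS}{{\sf PSPACE}}
\newcommand{\ov}{\textsc{Overload}}
\newcommand{\tg}{\textsc{Token Game}}
\newcommand{\mg}{$k$-\textsc{Marking Game}}

\title{The Game Coloring Number is \PSPACE-complete}
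\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the marking game, Alice and Bob take turns marking the vertices of a graph. Alice wants every vertex to have few marked neighbors at the time it is marked, and Bob wants the opposite. The value of this game defines the game coloring number, introduced by Zhu in 1999, which is the main tool for bounding the game chromatic number. The game chromatic number was shown to be \PSPACE-complete in 2020, but the complexity of the game coloring number has remained open.

\smallskip

We settle this question. For every fixed $k\ge5$, deciding whether a graph has game coloring number at most $k$ is \PSPACE-complete, even on connected graphs of maximum degree at most $k+2$, and whichever player starts.

\smallskip

As in the hardness proof for the scoring positional game \textsc{Incidence}, we first use twin vertices to give each relevant vertex a prescribed number of marked neighbors. We then encode a quantified formula with gadgets of constant size, in which Bob loses as soon as he leaves the intended order of play.
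\end{abstract}

\section{Introduction}

\subsection{Coloring and marking games}

In the coloring game, studied by Bodlaender in 1991~\cite{bodlaender}, Alice and Bob take turns properly coloring the vertices of a graph $G$ with $k$ colors. Alice wins if the whole graph gets colored. The least $k$ for which she has a winning strategy is the \emph{game chromatic number} $\chi_g(G)$.

Most strategies known for Alice ignore the colors and only control the order in which the vertices are played. This approach goes back to Faigle, Kern, Kierstead and Trotter~\cite{faigle}, and Zhu~\cite{zhu1999} formalized it in 1999 as the \emph{marking game}. The players alternately mark an unmarked vertex, with Alice first. Given an integer $k$, Bob wins if at some point an unmarked vertex has at least $k$ marked neighbors, and Alice wins otherwise. The least $k$ for which Alice has a winning strategy is the \emph{game coloring number} $\col(G)$. It satisfies $\chi_g(G)\le\col(G)\le\Delta(G)+1$. It is at most $4$ on forests~\cite{faigle}, and it is bounded on planar graphs~\cite{zhu1999} and on graphs of bounded treewidth~\cite{zhu2000}.

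\subsection{Algorithmic complexity}

Bodlaender asked for the complexity of the coloring game. Almost thirty years later, Costa, Pessoa, Sampaio and Soares~\cite{costa} proved that it is \PSPACE-complete, with the number of colors given in the input. Marcilon, Martins and Sampaio~\cite{marcilon} extended this result to several variants of the game.

These theorems do not transfer to the marking game, since $\col$ is only an upper bound on $\chi_g$. The one-player versions of the two parameters even lie on different sides of tractability: the chromatic number is {\sf NP}-hard, whereas the coloring number, which is the degeneracy plus one, can be computed in linear time. To our knowledge, no hardness result was known for the game coloring number, not even {\sf NP}-hardness with $k$ in the input.

One difficulty is that a mark has the same effect whoever makes it. Alice has no color with which to record a truth value, and she cannot keep a useful vertex from Bob by taking it herself.

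\subsection{Scoring games and outline of the paper}

We prove the following theorem.

\begin{theorem}\label{thm:main}
For every fixed $k\ge5$, deciding whether $\col(G)\le k$ is \PSPACE-complete, even restricted to connected graphs of maximum degree at most $k+2$. The same holds for the version of the game in which Bob starts.
\end{theorem}

A related reduction appears in the work of Bagan \emph{et al.}~\cite{incidence} on the scoring positional game \textsc{Incidence}, where the value of a vertex also depends on how many of its neighbors have been played. Their hardness proof attaches twins to the relevant vertices. The play on twins can be predicted~\cite[Lemma~15]{incidence}, so each relevant vertex effectively starts with a prescribed number of claimed neighbors. These numbers then force the players to follow the quantifiers of a formula~\cite[Theorem~18]{incidence}.

Our proof has a similar outline, with a different twin gadget. However, the order of play is obtained in~\cite{incidence} from numbers that grow with the formula, which is impossible when $k$ is fixed. We use instead a gadget in which one spare move of Alice cancels two forcing moves of Bob. Two other ingredients come from earlier work. Our encoding of a formula by a moving token adapts the classical reduction for Geography~\cite{schaefer}. Our analysis, with a regular line of play and a static strategy that punishes every deviation, follows the scheme used by Koepke~\cite{koepke} and Galliot~\cite{galliot} for Maker-Breaker games of small rank.

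\paragraph{Outline of the paper.} In Section~\ref{sec:general}, we introduce an auxiliary game with thresholds, called \ov. We reduce it to the marking game and give a winning criterion for Alice. Section~\ref{sec:overload} shows that \ov{} is \PSPACE-complete with small degrees and thresholds. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:marking}, and the last section gathers some open problems.

\section{General results on games with thresholds}\label{sec:general}

\subsection{Definitions}

All graphs are finite and simple. For a fixed integer $k$, we consider the following problem.

\decisionpb{\mg}{A graph $G$.}{True iff $\col(G)\le k$.}

The game \ov{} is played on a bipartite graph $H$ with parts $F$ and $T$. The vertices of $F$ are the \emph{switches} and those of $T$ are the \emph{targets}. Each target $t$ has an integer \emph{threshold} $c(t)\ge1$. In each round, Bob \emph{plays} a switch that has not been played yet, and then Alice either \emph{removes} one target or passes.

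A target that has not been removed is \emph{alive}. We write $\load(t)$ for the number of played neighbors of $t$. The target $t$ is \emph{critical} if $\load(t)\ge c(t)$, and \emph{armed} if $\load(t)\ge c(t)-1$. Bob wins if an alive target is critical at the end of a round. Alice wins if the switches run out without this happening.

Thus, a move that makes one alive target critical forces the answer of Alice, and a move that makes two of them critical wins for Bob.

\decisionpb{\ov}{A bipartite graph $H$ with parts $F$ and $T$, and thresholds $c$.}{True iff Alice has a winning strategy on $(H,c)$.}

\subsection{Twin vertices and thresholds}

In the marking game, all the vertices have the same threshold $k$. The next lemma uses twins to lower it wherever we wish.

\begin{lemma}\label{lem:twins}
Let $k\ge5$. Let $(H,c)$ be a connected instance of \ov{} with at least one target, in which every switch has degree at most $k-1$ and every target satisfies
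$$c(t)\le k-1\qquad\text{and}\qquad c(t)\le\deg_H(t)\le c(t)+2.$$
One can build in polynomial time a connected graph $G$ of maximum degree at most $k+2$ such that, whichever player starts, Alice wins the marking game on $G$ with parameter $k$ if and only if she wins \ov{} on $(H,c)$.
\end{lemma}

\begin{proof}
A \emph{booster} consists of a path $q_1\dots q_{k-2}$ and $k$ pairwise nonadjacent \emph{twins}, each adjacent to the whole path. One of the twins is called the \emph{port}. Let $G_0$ be obtained from $H$ by adding, for each target $t$:
\begin{itemize}
\item a new vertex adjacent to $t$, called the \emph{fuse} of $t$;
\item $k-1-c(t)$ new boosters, whose ports are made adjacent to $t$.
\end{itemize}
The graph $G$ consists of two copies of $G_0$, joined by one edge between two fuses.

A target $t$ has degree $k+\deg_H(t)-c(t)$ in $G$, which is between $k$ and $k+2$. A path vertex has degree at most $k+2$. We call these two kinds of vertices \emph{heavy}. All other vertices have degree at most $k-1$, so Bob can only win at a heavy vertex.

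\medskip

Suppose first that Alice wins \ov. She simulates one game of \ov{} for each copy of $G_0$. As long as some heavy vertex is unmarked, she plays as follows.
\begin{itemize}
\item If Bob marks a twin, she marks the first unmarked path vertex of the same booster.
\item If Bob marks the fuse of a target $t$, she marks $t$.
\item If Bob marks a switch, she enters this move in the corresponding simulated game and marks the target that her winning strategy removes.
\item Whenever these rules do not designate an unmarked vertex, she marks any unmarked heavy vertex.
\end{itemize}
The vertex $q_i$ is marked at the latest in answer to the $i$-th marked twin of its booster. While it is unmarked, it therefore has at most $i+2\le k-1$ marked neighbors if $i\le k-3$, and at most $(k-2)+1$ if $i=k-2$.

Now let $t$ be a target that is unmarked when Bob is about to move. Its fuse is unmarked. It is also alive in its simulated game, so at most $c(t)-1$ of its switches are marked. Hence $t$ has at most $k-2$ marked neighbors, and at most $k-1$ after the move of Bob. Alice does not increase this number, since no heavy vertex is adjacent to a target. So she wins the marking game.

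\medskip

Suppose now that Bob wins \ov. At his first turn, one copy of $G_0$ has no marked vertex, and he plays in this copy. He begins by treating its boosters one after the other. In each of them he marks twins, starting with the port.

\begin{claim}
Unless Alice answers each of the first $k-2$ moves of Bob in a booster by marking a path vertex of that booster, Bob wins.
\end{claim}
\begin{claimproof}
If she plays elsewhere once, Bob keeps marking twins of this booster. If all $k$ twins get marked while a path vertex is unmarked, he wins. Otherwise, when Alice is about to mark the last path vertex, Bob has had at least $k-1$ turns in the booster. This vertex is then adjacent to $k-1$ marked twins and to a marked path vertex, so he has won.
\end{claimproof}

We may thus assume that Bob is to move in a position where, in his copy, all the ports are marked and no switch, target or fuse is marked. He now follows his winning strategy for \ov. When Alice marks a target of his copy, he regards it as removed. He regards her other moves as passes.

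If the switch he should play is already marked, he regards it as played, and marks any vertex that is not a target of his copy. If no such vertex is left, he has already won. Indeed, some target is still alive because his strategy is winning, and all its neighbors are marked, of which there are at least $k$.

Eventually a round ends with an alive critical target $t$. This target is unmarked, and it is adjacent to $k-1-c(t)$ marked ports and at least $c(t)$ marked switches. Either its fuse is already marked or Bob marks it now. In both cases he wins.
\end{proof}

\subsection{Queue strategies}

We now give a winning criterion for Alice in \ov. It plays the role that pairing strategies have in Maker-Breaker games.

Consider a position with Bob to move, and a partition of the switches into sets $F_v$. Assign to each index $v$ a \emph{queue} $Q_v$, which is an ordered list of distinct alive targets. A target may appear in several queues. For an alive target $t$, let $n_v(t)$ be the number of its unplayed neighbors in $F_v$. Let $r_v(t)$ be the number of targets before $t$ in $Q_v$, with $r_v(t)=\infty$ if $t$ is not in $Q_v$. We define the potential
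$$\beta(t)=\load(t)+\sum_v\min\{n_v(t),r_v(t)\}.$$

\begin{lemma}\label{lem:queue}
If $\beta(t)<c(t)$ for every alive target $t$, then Alice wins from this position.
\end{lemma}

\begin{proof}
When Bob plays in $F_v$, Alice removes the first target of $Q_v$ and deletes it from all the queues. She passes if $Q_v$ is empty.

Let $t$ be a target that is still alive after this round. If the played switch is adjacent to $t$, then $\load(t)$ increases by one and $n_v(t)$ decreases by one. The number $r_v(t)$ also decreases by one if it is finite, so $\min\{n_v(t),r_v(t)\}$ decreases by one. If the switch is not adjacent to $t$, then $\load(t)$ is unchanged. No term of the sum ever increases. Hence $\beta(t)$ does not increase, and $\load(t)\le\beta(t)<c(t)$ at the end of every round.
\end{proof}

\section{\ov{} is \PSPACE-complete}\label{sec:overload}

This section is devoted to the following result.

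\begin{theorem}\label{thm:overload}
\ov{} is \PSPACE-complete, even restricted to connected instances in which every switch has degree at most $4$ and every target satisfies $c(t)\le4$ and $c(t)\le\deg_H(t)\le c(t)+2$.
\end{theorem}

\subsection{A token game}

It is convenient to first turn a quantified formula into a game on a digraph.

\begin{definition}
An \emph{arena} is an acyclic digraph whose nodes have the following types.
\begin{itemize}
\item The \emph{start} is the only node with no predecessor. It has one successor.
\item A \emph{relay} has one successor.
\item A \emph{choice node} has two successors. It is either an \emph{Alice node} or a \emph{Bob node}.
\item A \emph{test} $v$ has no successor. It comes with a relay $\rho(v)$, called its \emph{reference}.
\end{itemize}
Moreover, we require that:
\begin{itemize}
\item[(A1)] a relay has at most two predecessors, and any other node has at most one;
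\item[(A2)] the successors of a choice node are relays with no other predecessor;
\item[(A3)] distinct tests have distinct references, and every reference has exactly one predecessor.
\end{itemize}
\end{definition}

In the \tg, a token is placed on the start and follows the arcs of the arena. At a choice node, the owner of the node selects the successor. When the token reaches a test $v$, Bob wins if the token has visited $\rho(v)$, and Alice wins otherwise.

\begin{lemma}\label{lem:token}
Deciding the winner of the \tg{} is \PSPACE-hard.
\end{lemma}

\begin{proof}
We reduce from 3-QBF, which is \PSPACE-complete~\cite{stockmeyer}. Let $\Phi$ be a formula in which the variables $\xi_1,\dots,\xi_n$ are quantified in this order, followed by a conjunction of clauses of three literals.

For each $i$, create a choice node $X_i$ and a relay $J_i$. The node $X_i$ belongs to Bob if $\xi_i$ is existential, and to Alice otherwise. For each literal $\ell\in\{\xi_i,\neg\xi_i\}$, add a directed path $P_\ell$ from $X_i$ to $J_i$. Its inner nodes are new relays: one for each occurrence of $\ell$ in the clauses, and one more. Add an arc from the start to $X_1$, and from $J_i$ to $X_{i+1}$ for $i<n$.

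Next, take a binary out-tree of Alice nodes with one leaf per clause. Replace each leaf by a binary out-tree of Bob nodes with one leaf per literal of the clause, and subdivide every arc of the resulting tree by a relay. The leaves of this tree are the tests. The reference of a test is the relay associated with the same occurrence. Finally, add an arc from $J_n$ to the root.

This digraph satisfies (A1)--(A3). Say that $\ell$ is true if the token follows $P_\ell$. The players choose the values of the variables in the order of the quantifiers. Then Alice chooses a clause, Bob chooses one of its literals, and he wins exactly when this literal is true. So Bob has a winning strategy if and only if $\Phi$ is true.
\end{proof}

\subsection{Construction}

Given an arena, we build an instance $(H,c)$ of \ov. Each node $v$ has its own targets and its own set $F_v$ of switches. They are listed in Table~\ref{tab:gadgets}, where $F_v$ is the set of all the switches appearing in the rows of $v$. We call $a_v,b_v,p_v$ the \emph{main switches} of $v$, and $g_v,h_v$ its \emph{guards}, whenever they exist.

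\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|c|}
\hline
Type of $v$ & Target & Threshold & Neighbors in $F_v$ & Number of links\\
\hline
start & $x_v$ & 1 & none & 1\\
      & $y_v$ & 1 & none & 1\\
\hline
relay & $x_v$ & 3 & $b_v,p_v,g_v$ & 1\\
      & $y_v$ & 4 & $a_v,b_v,p_v,h_v$ & 1\\
      & $z_v$ & 4 & $a_v,b_v,p_v,g_v,h_v$ & 0\\
\hline
Bob node & $x_v$ & 4 & $a_v,b_v,p_v,g_v$ & 2\\
      & $y_v$ & 4 & $a_v,b_v,p_v,h_v$ & 2\\
      & $z_v$ & 4 & $a_v,b_v,p_v,g_v,h_v$ & 0\\
\hline
Alice node & $x_v$ & 4 & $a_v,b_v,p_v$ & 2\\
      & $y_v$ & 4 & $a_v,b_v,p_v,h_v$ & 1\\
      & $z_v$ & 4 & $a_v,b_v,p_v,h_v$ & 1\\
\hline
test & $x_v$ & 3 & $a_v,b_v$ & 1\\
\hline
\end{tabular}
\caption{The gadget of a node $v$.}\label{tab:gadgets}
\end{table}

The other edges of $H$ are called \emph{links}. Each of them joins a target of one node to a switch of another node. To define them, we associate with every arc $vw$ a target $s(v,w)$ of $v$ and a switch $e(v,w)$ of $w$.
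\begin{itemize}
\item We set $s(v,w)=y_v$, except that for one of the two arcs leaving an Alice node, we set $s(v,w)=z_v$.
\item We set $e(v,w)=b_w$, except that for one of the two arcs entering a relay with two predecessors, we set $e(v,w)=p_w$.
\end{itemize}
For every arc $vw$, we link $x_v$ to $a_w$, and $s(v,w)$ to $e(v,w)$. For every test $v$, we link $x_v$ to $p_{\rho(v)}$. The gadget of a relay is shown in Figure~\ref{fig:relay}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
tar/.style={circle,draw,thick,minimum size=22pt,inner sep=0},
sw/.style={rectangle,draw,minimum size=17pt,inner sep=2pt}]
\node[tar,label=left:$3$] (x) at (0,0) {$x_v$};
\node[tar,label=below:$4$] (z) at (3,0) {$z_v$};
\node[tar,label=right:$4$] (y) at (6,0) {$y_v$};
\node[sw] (g) at (1.5,0) {$g_v$};
\node[sw] (h) at (4.5,0) {$h_v$};
\node[sw] (b) at (1.2,2) {$b_v$};
\node[sw] (p) at (3,2) {$p_v$};
\node[sw] (a) at (4.8,2) {$a_v$};
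\node[sw] (aw) at (0,-1.4) {$a_w$};
\node[sw] (ew) at (6,-1.4) {$e(v,w)$};
\draw (x)--(g) (g)--(z) (z)--(h) (h)--(y);
\draw (b)--(x) (b)--(y) (b)--(z) (p)--(x) (p)--(y) (p)--(z) (a)--(y) (a)--(z);
\draw[dashed] (x)--(aw) (y)--(ew);
\end{tikzpicture}
\caption{A relay $v$ with successor $w$. Targets are drawn as circles, with their thresholds. The dashed edges are the links of the targets of $v$.}\label{fig:relay}
\end{figure}

Let us check the restrictions of Theorem~\ref{thm:overload}. The conditions on the targets can be read from Table~\ref{tab:gadgets}. The switch $a_v$ of a relay has two neighbors in its gadget and at most two links. By (A1) and (A3), any other switch has at most three neighbors in its gadget and at most one link. Hence every switch has degree at most $4$. Finally, $H$ is connected: every gadget other than the start is connected, the links follow the arcs of the arena, and both targets of the start are linked to the same gadget.

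The idea is that Bob enters a node with two forcing moves. At a relay, his third move then obliges Alice to remove $z_v$, and the two surviving targets give him two forcing moves into the next node. With one spare move, Alice could remove both $x_v$ and $y_v$ instead, and he would get none.

\subsection{Strategy for Bob}

\begin{lemma}\label{lem:bob}
If Bob wins the \tg, then he wins \ov{} on $(H,c)$.
\end{lemma}

\begin{proof}
Bob simulates a play of the \tg{} in which he follows his winning strategy. When the token is about to use an arc $vw$, he is to move and maintains the following properties:
\begin{itemize}
\item the targets $x_v$ and $s(v,w)$ are alive and armed;
\item all the main switches of the visited nodes have been played;
\item in the unvisited nodes, no switch has been played and no target has been removed.
\end{itemize}
They hold initially, since the targets of the start have threshold $1$.

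Bob plays $a_w$, which forces Alice to remove $x_v$. He then plays $e(v,w)$, which makes $s(v,w)$ critical. If $w$ is a test, then $\rho(w)$ has been visited, so $p_{\rho(w)}$ has been played. The target $x_w$ is then critical too, and Bob wins.

Otherwise, Alice must remove $s(v,w)$, and Bob plays the third main switch of $w$. The three targets of $w$ are now armed. If both neighbors of some guard of $w$ survive the answer of Alice, then Bob wins by playing this guard. This leaves two cases.
\begin{itemize}
\item If $w$ is a relay or a Bob node, Alice must remove $z_w$. The properties then hold for every arc leaving $w$, in particular for the one that Bob wants to use.
\item If $w$ is an Alice node, she must remove $y_w$ or $z_w$. The other one is $s(w,w')$ for some successor $w'$. The properties hold for the arc $ww'$, and Bob considers that Alice has chosen this arc.
\end{itemize}
Since the token eventually reaches a test, Bob wins.
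\end{proof}

\subsection{Strategy for Alice}

The converse requires more work, as Bob may play any switch at any time. We first describe the positions to which Alice will apply Lemma~\ref{lem:queue}.

A node $v$ is \emph{untouched} if no switch of $F_v$ has been played and all its targets are alive. It is \emph{charged} in the following two cases:
\begin{itemize}
\item exactly one switch of $F_v$ has been played, and all the targets of $v$ are alive;
\item exactly two switches of $F_v$ have been played, and $x_v$ is the only removed target of $v$.
\end{itemize}
Note that the targets of an untouched node may have received some load through their links.

\begin{lemma}\label{lem:calm}
Consider a position with Bob to move, and a set $U$ of nodes that does not contain the start. Alice wins if the following conditions hold.
\begin{enumerate}
\item[(i)] Every node of $U$ is untouched or charged.
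\item[(ii)] The alive targets of the nodes outside $U$ can be placed in the queues so that each of them satisfies $\beta(t)<c(t)$, the queue of each untouched node of $U$ receives at most one of them, and the queue of each charged node of $U$ receives none.
\item[(iii)] Let $W$ be the set of nodes of $U$ whose queue receives a target in (ii). Every choice node of $U$ that is charged or belongs to $W$ has an untouched successor in $U\setminus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We complete the queues given by (ii) in two steps.

First, for each choice node $v$ considered in (iii), fix an untouched successor $v^+\in U\setminus W$ and put $s(v,v^+)$ in the queue of $v^+$, which was empty. By (A2), the nodes $v^+$ are pairwise distinct relays. At this point, the queue of a node of $U$ contains at most one target, which we call its \emph{guest}. Charged nodes have no guest.

Second, for each $v\in U$, append the alive targets of $v$ to $Q_v$ in the order $x_v,y_v,z_v$. There is one exception: if $v$ is an Alice node for which $v^+$ is defined, we order $y_v$ and $z_v$ so that $s(v,v^+)$ comes last.

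These steps do not change the potential of the targets in (ii). For $v\in U$, let $\varepsilon_v=1$ if $v$ is charged or has a guest, and $\varepsilon_v=0$ otherwise. In all cases, $\varepsilon_v$ is the number of played switches of $F_v$, plus the number of guests of $v$, minus the number of removed targets of $v$.

Let $t$ be an alive target of $v$, of rank $i$ in the above order, where $x_v$ has rank $1$ even if it has been removed. The played switches of $F_v$ and the term of index $v$ together contribute at most $\varepsilon_v+i-1$ to $\beta(t)$. Each link of $t$ contributes at most $1$, whether its switch has been played or not. Table~\ref{tab:gadgets} therefore gives the following upper bounds on $\beta$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Type of $v$ & Rank 1 & Rank 2 & Rank 3 & Thresholds\\
\hline
test & $\varepsilon_v+1$ & & & $3$\\
relay & $\varepsilon_v+1$ & $\varepsilon_v+2$ & $\varepsilon_v+2$ & $3,4,4$\\
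Bob node & $\varepsilon_v+2$ & $\varepsilon_v+3$ & $\varepsilon_v+2$ & $4,4,4$\\
Alice node & $\varepsilon_v+2$ & $\varepsilon_v+2$ & $\varepsilon_v+3$ & $4,4,4$\\
\hline
\end{tabular}
\end{center}
Every bound is below the threshold, except for the two entries $\varepsilon_v+3$ when $\varepsilon_v=1$. In this case the choice node $v$ is charged or belongs to $W$, since the first step only gave guests to relays. So $v^+$ is defined, and the target concerned is $s(v,v^+)$. It is first in the queue of $v^+$, and no switch of $v^+$ has been played. Its link to $v^+$ thus contributes $0$, and its potential is at most $3$. We conclude with Lemma~\ref{lem:queue}.
\end{proof}

\begin{lemma}\label{lem:alice}
If Alice wins the \tg, then she wins \ov{} on $(H,c)$.
\end{lemma}

\begin{proof}
Alice begins with a \emph{regular phase}, during which she simulates a play of the \tg{} following her winning strategy. We write $v$ for the node holding the token, and we call the other visited nodes \emph{earlier}. She maintains the following invariant between rounds: all the played switches belong to visited nodes, all the targets of unvisited nodes are alive, no alive target is critical, and the position is in one of three stages.

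\begin{description}
\item[Stage 1.] Exactly one switch of $F_v$ has been played. All the targets of $v$ are alive, and exactly one target of the earlier nodes is alive.
\item[Stage 2.] Exactly two switches of $F_v$ have been played. All the targets of $v$ are alive, and no target of the earlier nodes is alive.
\item[Stage 3.] The node $v$ is not a test. Exactly three switches of $F_v$ have been played, or none if $v$ is the start. The only alive targets of the visited nodes are $x_v$ and one other target $s$ of $v$.
\end{description}

In Stage~3, a successor $w$ of $v$ is \emph{open} if $s=s(v,w)$. The game begins in Stage~3 with the token on the start. A move of Bob is \emph{regular} if it is a switch of $F_v$ in Stage~1 or~2, or a switch of an open successor in Stage~3. Alice answers regular moves as follows.

\begin{itemize}
\item In Stage~3, if Bob plays in $F_w$, she moves the token to $w$. The played switch is adjacent to at most one of $x_v$ and $s$. She removes that target, or $x_v$ if there is none. This leads to Stage~1.
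\item In Stage~1, she removes the last alive target of the earlier nodes. This leads to Stage~2. If $v$ is a test, the regular phase ends (Case~1 below).
\item In Stage~2, if $v$ is a relay and its three played switches are $b_v,p_v,g_v$, the regular phase ends (Case~2 below). Otherwise, if $v$ is a relay or a Bob node, she removes $z_v$, so that all the successors are open. If $v$ is an Alice node, she removes one of $y_v,z_v$, so that the only open successor is the one selected by her strategy. This leads to Stage~3.
\end{itemize}

\begin{claim}
When one of these answers leads to a new stage, no alive target is critical.
\end{claim}
\begin{claimproof}
A target of an unvisited node only receives load through its links, and their number is smaller than its threshold. The earlier target that survives into Stage~1 is not adjacent to the last played switch, so it is still not critical.

It remains to consider the targets of the current node $v$. Their links go to unvisited nodes. This follows from acyclicity if $v$ is not a test. If $v$ is a test, it holds because the token follows a winning strategy of Alice, so that $\rho(v)$ is unvisited. Their load is therefore at most $2$ in Stages~1 and~2, and at most $3$ in Stage~3. This is below the threshold, except possibly for the target $x_v$ of a relay in Stage~3. But this target has load $3$ only if $b_v,p_v,g_v$ have been played, which is Case~2.
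\end{claimproof}

The regular phase also ends as soon as Bob plays a move that is not regular (Cases~3 and~4 below). Since the arena is acyclic, one of the four cases eventually occurs. In each of them, we define a set $U$ and check conditions (i) and (ii) of Lemma~\ref{lem:calm}. Condition (iii) is checked afterwards.

\medskip
\noindent\underline{Case 1:} \emph{Stage~2 is reached at a test $v$.} Let $U$ be the set of unvisited nodes, which are all untouched. The only alive target outside $U$ is $x_v$. It has load $2$, and its only unplayed neighbor is $p_{\rho(v)}$. We put it in the queue of $\rho(v)$. Then $\beta(x_v)=2<c(x_v)$, and $W=\{\rho(v)\}$.

\medskip
\noindent\underline{Case 2:} \emph{Bob has played $b_v,p_v,g_v$ at a relay $v$.} Alice removes $x_v$. Let $U$ be the set of unvisited nodes, which are all untouched. The alive targets outside $U$ are $y_v$, of load $2$, and $z_v$, of load $3$. We set $Q_v=(z_v,y_v)$ and put $y_v$ in the queue of the successor of $v$. Then $\beta(y_v)\le3$ and $\beta(z_v)=3$, while both thresholds are $4$.

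\medskip
\noindent\underline{Case 3:} \emph{In Stage~1 or~2, Bob plays in $F_u$ with $u\ne v$.} In Stage~1, Alice removes the last alive target of the earlier nodes. In Stage~2, she removes $x_v$. Let $U$ consist of $v$ and the unvisited nodes. Then $v$ is charged, $u$ is charged if it belongs to $U$, and the other nodes of $U$ are untouched. No target outside $U$ is alive, so (ii) holds with $W=\emptyset$.

\medskip
\noindent\underline{Case 4:} \emph{In Stage~3, Bob plays in $F_u$, where $u$ is not an open successor of $v$.} Let $U$ be the set of unvisited nodes. The node $u$ is charged if it belongs to $U$, and the other nodes of $U$ are untouched.

If $u\ne v$, Alice removes $x_v$. All the neighbors of $s$ belong to $v$ or to open successors of $v$. Hence $s$ is not adjacent to the played switch, and its links go to untouched nodes.

If $u=v$, then exactly four switches of $F_v$ have been played, and every node of $U$ is untouched. The targets $x_v$ and $s$ cannot both be critical. Indeed, at a relay or a Bob node this would require all five switches of $F_v$. At an Alice node, $x_v$ has threshold $4$ and only three neighbors in $F_v$. Alice removes the critical one among $x_v$ and $s$, or $x_v$ if neither is critical.

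In both situations, exactly one target $t$ outside $U$ is alive. It is not critical, and its links go to untouched successors of $v$. We put it in $Q_v$ and in the queues of these successors. Then $\beta(t)=\load(t)<c(t)$.

\medskip

We finally check condition (iii). It is vacuous in Case~1, where no node of $U$ is charged and $W$ consists of a relay. In the other cases, every node of $W$ has a predecessor outside $U$, and at most one unvisited node fails to be untouched.

Let $v'$ be a choice node of $U$. Its two successors are unvisited, by acyclicity if $v'=v$, and by (A2) if $v'$ is unvisited. So they belong to $U$, and at least one of them is untouched. They do not belong to $W$, since their only predecessor is $v'\in U$. Hence (iii) holds, and Alice wins by Lemma~\ref{lem:calm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overload}]
A play of \ov{} lasts at most $|F|$ rounds, so the game tree can be explored in polynomial space. The instance $(H,c)$ is built from an arena in polynomial time and satisfies the required restrictions. By Lemmas~\ref{lem:bob} and~\ref{lem:alice}, it has the same winner as the \tg. Hardness follows from Lemma~\ref{lem:token}, since \PSPACE{} is closed under complement.
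\end{proof}

\section{Complexity of the marking game}\label{sec:marking}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A play of the marking game on $G$ has at most $|V(G)|$ moves, so \mg{} belongs to \PSPACE. Let $k\ge5$. Since $4\le k-1$, the instances built for Theorem~\ref{thm:overload} satisfy the hypotheses of Lemma~\ref{lem:twins}. This lemma turns each of them, in polynomial time, into a connected graph of maximum degree at most $k+2$ on which the marking game with parameter $k$ has the same winner, whichever player starts.
\end{proof}

The case $k=5$ also rules out good approximations.

\begin{corollary}
Unless ${\sf P}=\PS$, no polynomial time algorithm approximates the game coloring number within a factor smaller than $6/5$, even on connected graphs of maximum degree at most $7$.
\end{corollary}

\begin{proof}
Such an algorithm returns a value $A$ with $\col(G)\le A<\frac65\,\col(G)$. Then $A<6$ if and only if $\col(G)\le5$.
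\end{proof}

\section{Perspectives}

We have determined the complexity of the game coloring number, both when $k$ is part of the input and for every fixed $k\ge5$. Several questions remain.

\begin{itemize}
\item Our reduction does not cover $k\le4$, since it needs switches of degree $4$ and targets of threshold $4$. Can the graphs with $\col(G)\le4$, which include all forests, be recognized in polynomial time?
\item \mg{} is trivial on graphs of maximum degree at most $k-1$, and \PSPACE-complete for maximum degree $k+2$ when $k\ge5$. What happens for maximum degree $k$ and $k+1$?
\item Our graphs are not planar, already because of the boosters. Is the problem still hard on planar graphs, or on graphs of bounded treewidth? These are the classes on which the marking game is most often used.
\item How well can $\col(G)$ be approximated in polynomial time? It would be interesting to widen the gap of one produced by our gadgets into an arbitrarily large factor.
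\end{itemize}

\end{document}
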